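# SURFACE BUNDLES OF MINIMAL SIMPLICIAL VOLUME

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We compute the simplicial volume of every surface bundle over a surface whose base is rationally null-homologous in the monodromy group: it is six times the Euler characteristic. For bundles with surjective monodromy, we deduce that Bucher's inequality $\|E\|\ge 6\chi(E)$ is an equality if and only if the signature vanishes.

## 1. INTRODUCTION

Gromov [8] and Thurston [20] computed the simplicial volume of hyperbolic manifolds, and Bucher [1] computed it for manifolds covered by $\mathbb H^2\times\mathbb H^2$, where it is six times the Euler characteristic. Few other non-zero values are known exactly. They come from connected sums and amenable gluings of these examples, and from the constructions of Heuer and Löh [10].

The next case to consider is that of a surface bundle $E$ over a surface, with base and fiber of genus at least two. Hoster and Kotschick [12] proved $\|E\|\ge4\chi(E)$, and Bucher [2] improved this to $\|E\|\ge 6\chi(E)$. Equality holds if the monodromy is finite, because then $E$ is finitely covered by a product. Bucher and Campagnolo [3] showed that the inequality is strict for bundles of Atiyah–Kodaira type. This leaves the problem of deciding when equality holds. As far as we know, $\|E\|$ has not been computed for any such bundle with infinite monodromy, not even when the monodromy is generated by one pseudo-Anosov class.

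In this paper we show that equality is far from being confined to virtual products. It holds whenever the fundamental class of the base vanishes in the rational homology of the monodromy group. This solves the equality problem for bundles whose monodromy group is the whole mapping class group: they satisfy $\|E\|=6\chi(E)$ if and only if their signature is zero. See Theorems 14 and 16 below. In fiber genus at least five the same criterion applies when the monodromy group is a congruence subgroup.

In Section 2 we combine the cocycles used in [1, 3] to see that a non-zero signature rules out equality. The main work lies in the upper bound. In Section 3 we prove it for bundles which are trivial over the complement of a system of disjoint curves. We apply Thurston's smearing in the direction of the base only, using a metric in which the curves are short. The cost of regluing the smeared cycle then tends to zero with their length.

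In Section 4 we show that a homomorphism from a surface group which kills the fundamental class in the rational homology of its image extends over a handlebody after passing to a finite cover. Together with Section 3, this gives the main results.

## 2. Surface bundles and the signature

For background on the simplicial volume we refer to [8, 20].

Throughout, $F$ and $B$ are closed connected oriented surfaces of genus $h\ge2$ and $g\ge2$, and $E\to B$ is a smooth oriented bundle with fiber $F$. The identity component of $\mathrm{Diff}(F)$ is contractible [6], so the bundle is determined by its monodromy $\rho\colon\pi_1(B)\to\mathrm{Mod}(F)$. The image $\Gamma$ of $\rho$ is the *monodromy group*. We write $\sigma(E)$ for the signature. The Euler characteristic is $\chi(E)=4(g-1)(h-1)$.

The simplicial volume $\|E\|$ is the infimum of the $\ell^1$-norms of the real fundamental cycles of $E$. Like $\chi(E)$, it is multiplicative in finite covers. We shall use Bucher's formula [1]

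$$\|F\times B\|=6\chi(F\times B)\ . \tag{1}$$

For antisymmetric $4\times4$ matrices $a$ and $b$ set

$$P(a,b)=a_{12}b_{34}+a_{34}b_{12}-a_{13}b_{24}-a_{24}b_{13}+a_{14}b_{23}+a_{23}b_{14}\ .$$

Permuting the indices multiplies $P$ by the sign of the permutation. We encode a linear order on $\{1,2,3,4\}$ by the antisymmetric matrix with $a_{ij}=1$ whenever $i$ precedes $j$.

**Lemma 1.** *If $a$ and $b$ encode linear orders, then*
$$2|P(a,b)|+|P(a,a)+P(b,b)|\le 8\ .$$

*Proof.* Let $\varepsilon(a)=\prod_{i<j}a_{ij}$. Then $P(a,a)=2\varepsilon(a)$, because this holds for the standard order and both sides are alternating under permutations.

The number $P(a,b)$ is a sum of six signs whose product is $\varepsilon(a)\varepsilon(b)$. These signs are not all equal. To see this we may assume that $a$ is the standard order. Equality would then give $b_{12}=b_{23}=-b_{13}$, contradicting transitivity.

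If $\varepsilon(a)=\varepsilon(b)$, it follows that two or four of the signs are negative, and $|P(a,b)|=2$. If $\varepsilon(a)\ne\varepsilon(b)$, then $|P(a,b)|\le4$ and $P(a,a)+P(b,b)=0$. □

**Proposition 2.** *Every surface bundle as above satisfies*
$$\|E\|\ge 6\chi(E)+9|\sigma(E)|\ . \tag{2}$$

*Proof.* Let $e$ be the Euler class of the tangent bundle along the fibers, and $e_B$ the pullback of the Euler class of $B$. Evaluated on $[E]$, their products are
$$e\cdot e_B=\chi(E)\ ,\qquad e^2=3\sigma(E)\ ,\qquad e_B^2=0\ .$$

The group $\pi_1(E)$ acts on the circles at infinity of $\pi_1(F)$ and of $\pi_1(B)$. Let $\alpha$ and $\beta$ be the orientation cocycles of these circles, with values $\pm1$ on triples of distinct points and $0$ on all other triples. Restricted to orbits, they represent $2e$ and $2e_B$ up to sign; see [17] and [3, Section 2]. For a suitable choice of sign, the alternated cocycle
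$$\Theta=\mathrm{Alt}\bigl(2\,\alpha\cup\beta\pm(\alpha\cup\alpha+\beta\cup\beta)\bigr)$$
therefore satisfies $|\langle\Theta,[E]\rangle|=8\chi(E)+12|\sigma(E)|$. It suffices to prove $|\Theta|\le\frac43$.

We regard $\Theta$ as a function of points $x_0,\dots,x_4$ on the first circle and $y_0,\dots,y_4$ on the second. Put $a_{ij}=\alpha(x_0,x_i,x_j)$ and $b_{ij}=\beta(y_0,y_i,y_j)$. Expanding the definition shows that $\mathrm{Alt}(\alpha\cup\beta)$ is the average of $\frac16P(a,b)$ over the five cyclic permutations of $0,\dots,4$, and similarly for the other two terms. If the $x_i$ are distinct and the $y_i$ are distinct, then $a$ and $b$ encode linear orders, and Lemma 1 gives $|\Theta|\le\frac86$.

In general, separate coinciding points slightly in all possible orders, independently on the two circles. The value of $\mathrm{Alt}(\alpha\cup\beta)$ is the average of its values on the resulting configurations. The same is true of $\mathrm{Alt}(\alpha\cup\alpha)$: if two of the $x_i$ coincide, then both the value and the average vanish by antisymmetry. The term $\mathrm{Alt}(\beta\cup\beta)$ is treated in the same way. Hence the bound holds for all configurations. □

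*Remark* 3. Estimated separately, the terms of $\Theta$ give the inequality $\|E\|\ge6\chi(E)$ of [1, 2] and the inequality $\|E\|\ge36|\sigma(E)|$ of [3]. We need the combination only to exclude equality when the signature is small compared to $\chi(E)$.

## 3. Bundles which are trivial off a system of curves

In this section we construct efficient fundamental cycles, using Thurston's smooth measure homology.

A *measure $k$-chain* on a manifold $M$ is a compactly supported signed Borel measure of finite total variation on the space of smooth $k$-simplices in $M$, taken with the $C^1$-topology. Its norm is its total variation. By a theorem of Löh [15, Theorem 1.2], the homology of this complex is isometrically isomorphic to real singular homology, by the natural map from smooth singular chains. Differential forms can be integrated over measure chains, and by Stokes's theorem this induces the usual pairing on homology.

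Let $c$ be a measure chain on $F\times B$. For a Borel set $A\subset B$, let $c|_A$ be the restriction of $c$ to the simplices whose initial vertex is in $F\times A$. For closed $A$, we say that $c$ *lies over* $A$ if it is concentrated on simplices contained in $F\times A$. Since simplices are connected, a chain lying over the union of two disjoint closed sets is uniquely a sum of chains lying over each of them, and its norm is the sum of their norms. Given a metric on $B$, we call $c$ *$R$-small* if it is concentrated on simplices whose projections to $B$ have diameter at most $R$.

A diffeomorphism $\phi$ of $F$ acts on chains through $\phi\times\mathrm{id}_B$. We denote this action by $\phi$ as well.

**Lemma 4.** *For every hyperbolic metric $m$ on $B$ there is a chain map $S_m$ from smooth singular chains to measure chains on $F\times B$, with the following properties.*

(a) *It commutes with diffeomorphisms of $F$ and takes fundamental cycles to fundamental cycles.*

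(b) *For every chain $c$ and every Borel set $A\subset B$,*
$$\bigl\|(S_mc)|_A\bigr\|\le\frac{\mathrm{area}_m(A)}{4\pi(g-1)}\,\|c\|\ .$$

(c) *For every chain $c$ there is an $R>0$, independent of $m$, such that $S_mc$ is $R$-small with respect to $m$.*

*Proof.* Fix a reference hyperbolic metric $m_0$ on $B$. Let $p_0,p\colon\mathbb H^2\to B$ be orientation-preserving Riemannian coverings for $m_0$ and $m$, and let $\Lambda\subset G=PSL_2(\mathbb R)$ be the deck group of $p$.

Given a smooth simplex $s=(s_F,s_B)$, lift $s_B$ through $p_0$ to a simplex $\tilde s_B$ in $\mathbb H^2$. Define $S_ms$ to be the push-forward of the invariant probability measure on the compact space $\Lambda\backslash G$ under the continuous map
$$\Lambda\gamma\longmapsto(s_F,\ p\circ\gamma\circ\tilde s_B)\ .$$
By right invariance, this does not depend on the lift. Therefore $S_m$ commutes with face maps, and its linear extension is a chain map. It clearly commutes with diffeomorphisms of $F$.

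Let $\omega_F$ be an area form on $F$, and let $\omega_0$ and $\omega$ be the area forms of $m_0$ and $m$. Every simplex occurring in $S_ms$ has the same integral of $\omega_F\wedge\omega$, namely $\int_s\omega_F\wedge\omega_0$. Both metrics have area $4\pi(g-1)$, so (a) follows.

The initial vertex of $p\circ\gamma\circ\tilde s_B$ is uniformly distributed in $(B,m)$, which gives (b). For (c), take any positive $R$ bounding the diameters of the lifts $\tilde s_B$ of the finitely many simplices of $c$. □

**Theorem 5.** *Let $C_1,\dots,C_r\subset B$ be disjoint, essential, pairwise non-isotopic simple closed curves. If the monodromy of $E$ is trivial on every component of their complement, then $\|E\|=6\chi(E)$.*

*Proof.* Let $z$ be a smooth real fundamental cycle of $F\times B$. By (1) and (2), it is enough to prove $\|E\|\le\|z\|$. We may assume $r\ge1$.

Write $C=C_1\cup\dots\cup C_r$, and choose a positive and a negative side of each $C_i$. The bundle is trivial over the surface obtained by cutting $B$ along $C$. The regluing is given by loops in $\mathrm{Diff}^+(F)$, which we may take to be constant by [6]. Thus there are a trivialization $\tau_0\colon F\times(B\setminus C)\to E$ and orientation-preserving diffeomorphisms $\phi_1,\dots,\phi_r$ of $F$ with the following property. For any disjoint annular neighborhoods $U_i$ of the $C_i$, there are trivializations $\tau_i\colon F\times U_i\to E$ such that
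$$\tau_0=\tau_i\ \text{ on the negative side,}\qquad \tau_0=\tau_i\circ(\phi_i\times\mathrm{id})\ \text{ on the positive side.} \tag{3}$$

Choose smooth singular 5-chains $w_i$ on $F\times B$ with $\partial w_i=\phi_iz-z$. Choose $R$ as in Lemma 4(c) for the chains $z,w_1,\dots,w_r$. All these data are fixed from now on.

For every $\ell>0$ there is a hyperbolic metric $m$ on $B$ in which the $C_i$ are geodesics of length $\ell$. If $\ell$ is small, the collar lemma [4, Chapter 4] shows that their open $4R$-neighborhoods $U_i$ are disjoint embedded annuli. Let $t$ be the signed distance to $C_i$ on $U_i$, and put
$$A_i=\{|t|\le2R\}\ ,\qquad A_i^{\pm}=\{R\le\pm t\le3R\}\ .$$
The proportion of the area of $B$ contained in $A_i$ is
$$\delta=\frac{2\ell\sinh(2R)}{4\pi(g-1)}\ .$$

For an $R$-small measure chain $c$, consider
$$D_ic=\partial(c|_{A_i})-(\partial c)|_{A_i}=(\partial c)|_{B\setminus A_i}-\partial(c|_{B\setminus A_i})\ .$$
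By the first expression, $D_ic$ lies over the points at distance at most $3R$ from $C_i$. By the second, it lies over the points at distance at least $R$. Hence it splits uniquely as $D_i^-c+D_i^+c$, with $D_i^\pm c$ lying over $A_i^\pm$. The operator $D_i$ commutes with $\phi_i$ and satisfies $\partial D_i=-D_i\partial$. By uniqueness of the splitting, the operators $D_i^\pm$ also commute with $\phi_i$, and
$$\partial D_i^\pm=-D_i^\pm\partial\ . \tag{4}$$

Let $\mu=S_mz$ and $\nu_i=S_mw_i$. These chains are $R$-small, $\mu$ is a fundamental cycle, and $\partial\nu_i=\phi_i\mu-\mu$. Define
$$\xi_0=\mu-\sum_{i=1}^r\mu|_{A_i}\ ,\qquad \xi_i=\mu|_{A_i}-D_i^+\nu_i\quad(1\le i\le r)\ .$$
The chain $\xi_0$ lies over a compact subset of $B\setminus C$, and $\xi_i$ lies over $\{|t|\le3R\}\subset U_i$. So
$$Z=\sum_{i=0}^r(\tau_i)_*\xi_i$$
is a well-defined measure chain on $E$. Using $\partial\mu=0$ and (4), we find
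$$\begin{aligned}
\partial\xi_0&=-\sum_{i=1}^r(D_i^-\mu+D_i^+\mu)\ ,\\
\partial\xi_i&=D_i^-\mu+D_i^+\mu+D_i^+(\phi_i\mu-\mu)=D_i^-\mu+\phi_iD_i^+\mu\ .
\end{aligned}$$
By (3) we have $(\tau_i)_*\partial\xi_i=(\tau_0)_*(D_i^-\mu+D_i^+\mu)$ for $i\ge1$. Thus $Z$ is a cycle.

To identify its class, choose a 4-form $\Omega$ on $F\times B$ of total integral one, supported over $\{3R<t<4R\}\subset U_1$. Transport it to $E$ by $\tau_0$. For $i\ge1$, neither $\xi_i$ nor $\mu|_{A_i}$ meets the support. The integral of the transported form over $Z$ is therefore $\int_\mu\Omega=1$, and $Z$ represents $[E]$.

It remains to estimate the norm. We have
$$\|\xi_0\|+\sum_{i=1}^r\bigl\|\mu|_{A_i}\bigr\|=\|\mu\|\le\|z\|\ .$$
Since a 5-simplex has six faces, Lemma 4(b) gives
$$\|D_i^+\nu_i\|\le\|D_i\nu_i\|\le 6\bigl\|\nu_i|_{A_i}\bigr\|+2\bigl\|\mu|_{A_i}\bigr\|\le\delta\,(6\|w_i\|+2\|z\|)\ .$$
By Löh's theorem we conclude
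$$\|E\|\le\|Z\|\le\|z\|+\delta\sum_{i=1}^r(6\|w_i\|+2\|z\|)\ .$$
Only $\delta$ depends on $\ell$, and it tends to zero as $\ell\to0$. □

*Remark* 6. The smearing construction is due to Thurston [20, Chapter 6], who averages over the isometry group of the whole universal covering. Leaving the fiber coordinate untouched is what makes $S_m$ commute with the gluing maps $\phi_i$, which are arbitrary.

## 4. Null-homologous monodromy

We now determine which bundles have a finite cover of the base over which the monodromy extends to a handlebody. Up to and including Theorem 12, the group $\Gamma$ can be any group.

A *$\Gamma$-surface* is a closed connected oriented based surface $S$ together with a homomorphism $\pi_1(S)\to\Gamma$. We call it *surjective* if the homomorphism is onto. We write $S\cong S'$ if there is an orientation-preserving based diffeomorphism intertwining the homomorphisms. The image of the fundamental class is denoted by $[S]\in H_2(\Gamma;\mathbb Z)$.

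The homomorphism can be represented by a map to $K(\Gamma,1)$ which is constant on a disk around the base point. We form connected sums inside these disks. Up to equivalence this operation is associative and commutative, and $[S\#S']=[S]+[S']$. We write $S^n$ for the connected sum of $n$ copies of $S$.

For $\gamma\in\Gamma$, let $H(\gamma)$ be the torus whose standard generators are mapped to $\gamma$ and $1$. Put $T=H(1)$.

**Definition 7.** A $\Gamma$-surface is *elementary* if it bounds a handlebody over whose fundamental group the homomorphism extends.

Writing the handlebody as a ball with 1-handles, we see that the elementary surfaces are exactly the sums $H(\gamma_1)\#\cdots\#H(\gamma_k)$.

**Lemma 8.** *If $S$ is surjective, then $S\#H(\gamma)\cong S\#T$ for all $\gamma\in\Gamma$.*

*Proof.* Attach a 1-handle to $S\times[0,1]$ near the base point of $S\times\{1\}$. The resulting 3-manifold $W$ has fundamental group $\pi_1(S)*\langle a\rangle$. If we extend the homomorphism by $a\mapsto\gamma$, the new boundary component is $S\#H(\gamma)$.

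Choose $c\in\pi_1(S)$ with image $\gamma^{-1}$. Sliding one foot of the handle around $c$ gives a based diffeomorphism of $W$ which induces the identity on $\pi_1(S)$ and sends $a$ to $ac$. Since $ac$ has trivial image in $\Gamma$, its restriction to the boundary is the required equivalence. □

**Lemma 9.** *If $S$ is surjective and $[S]=0$ in $H_2(\Gamma;\mathbb Z)$, then $S\#T^k$ is elementary for some $k$.*

*Proof.* Oriented bordism agrees with integral homology in degree two. Hence the map $S\to K(\Gamma,1)$ extends over a compact connected oriented 3-manifold $W$ with boundary $S$.

Build $W$ from a collar of $S$ by attaching $k$ handles of index one, followed by handles of index two and a single handle of index three. The level surface after the 1-handles has the form $S\#H(\gamma_1)\#\cdots\#H(\gamma_k)$. It is elementary, because the remaining handles form a handlebody in $W$. By Lemma 8 it is equivalent to $S\#T^k$. □

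Applied to each summand, Lemma 9 shows that $nk$ trivial handles suffice for $S^n$. The covers we construct need not contain that many. The next lemma shows that the same handles can be used repeatedly.

**Lemma 10.** *If $S$ is surjective and $S\#T^k$ is elementary, then $S^n\#T^{2k}$ is elementary for all $n\ge1$.*

*Proof.* Let $s$ be the genus of $S$, and put $Q=S\#T^k$. Then $Q$ is surjective, and it is a sum of $s+k$ tori of the form $H(\gamma)$. Applying Lemma 8 to each summand of a second copy of $Q$, we obtain $Q\#Q\cong Q\#T^{s+k}$. This can be rewritten as
$$(Q\#T^k)\#S\cong(Q\#T^k)\#T^s\ .$$
Using this relation $n-1$ times gives
$$S^n\#T^{2k}\cong(Q\#T^k)\#S^{n-1}\cong Q\#T^{k+(n-1)s}\ ,$$
which is elementary. □

**Lemma 11.** *If $\rho\colon\pi_1(B)\to\Gamma$ is not injective, then $B$ has a finite connected cover which, as a $\Gamma$-surface, has the form $A\#T^2$.*

*Proof.* The group $\pi_1(B)$ has no non-trivial abelian normal subgroup, so $\ker\rho$ contains two non-commuting elements. The subgroup they generate has infinite index, since subgroups of finite index need at least four generators. It is therefore free of rank two.

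The corresponding cover of $B$ is the interior of a pair of pants or of a one-holed torus. Both of these have finite covers of genus two. Thus there is a finitely generated subgroup $K\subset\ker\rho$ whose associated cover $B_K$ contains a compact subsurface $Y$ of genus two with connected boundary.

By Scott's theorem [19], given a finitely generated subgroup $K\subset\pi_1(B)$ and a compact subset of $B_K$, there is an intermediate cover $B_K\to B'\to B$, finite over $B$, into which the subset embeds. Apply this to $Y$. The homomorphism is trivial on $\pi_1(Y)$, so $\partial Y$ splits off a summand $T^2$ from $B'$. □

**Theorem 12.** *Let $B$ be a closed oriented surface of genus at least two, and let $\rho\colon\pi_1(B)\to\Gamma$ be a surjective homomorphism. Then $\rho_*[B]=0$ in $H_2(\Gamma;\mathbb Q)$ if and only if some finite connected cover of $B$ is elementary.*

*Proof.* An elementary cover is null-homologous, and its class is a positive multiple of $\rho_*[B]$. This proves one implication.

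Suppose now that $\rho_*[B]=0$ rationally. Then $\rho$ is not an isomorphism, so Lemma 11 provides a finite cover $B'\cong A\#T^2$. Let $\Gamma'=\rho(\pi_1(B'))$, which has finite index in $\Gamma$. From here on we work with $\Gamma'$-surfaces. Note that $A$ is surjective.

We claim that $[A]=[B']$ vanishes in $H_2(\Gamma';\mathbb Q)$. Let $B''$ be the cover of $B$ associated with $\rho^{-1}(\Gamma')$. Since $\rho$ is onto, $B''$ is the pullback of the finite covering $K(\Gamma',1)\to K(\Gamma,1)$. By naturality of the transfer, the class of $B''$ in $H_2(\Gamma';\mathbb Q)$ is the transfer of $\rho_*[B]$, and so it is zero. As $B'$ covers $B''$, the claim follows.

Choose $q\ge1$ with $q[A]=0$ in $H_2(\Gamma';\mathbb Z)$. By Lemmas 9 and 10, applied to $S=A^q$, there is a $k$ such that $A^{qn}\#T^{2k}$ is elementary for all $n\ge1$.

Write $B'=(A\#T)\#T$. A connected $d$-fold cover of the last torus induces a connected $d$-fold cover of $B'$, namely
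$$(A\#T)^d\#T\cong A^d\#T^{d+1}\ .$$
If $d$ is a positive multiple of $q$ with $d+1\ge2k$, this cover is elementary. □

*Remark* 13. Lemmas 8 and 9 are the stabilization argument of Livingston [14]; compare Dunfield and Thurston [5] and Funar and Pagotto [7, Section 4]. Stabilization changes the bundle and its Euler characteristic. Lemmas 10 and 11 allow us to replace it by a finite covering, under which the simplicial volume is multiplicative.

We return to surface bundles.

**Theorem 14.** *Let $E\to B$ be an oriented surface bundle with fiber genus $h\ge2$, base genus $g\ge2$ and monodromy group $\Gamma$. If $\rho_*[B]=0$ in $H_2(\Gamma;\mathbb Q)$, then*
$$\|E\|=6\chi(E)=24(g-1)(h-1)\ . \tag{5}$$

*Proof.* Both sides of (5) are multiplicative under finite covers of the base. By Theorem 12 we may therefore assume that $B$ bounds a handlebody over which the monodromy extends. Choose disks cutting the handlebody into a single ball. Their boundaries are disjoint, essential and pairwise non-isotopic, and the monodromy is trivial on their complement. Now apply Theorem 5. □

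*Remark* 15. The hypothesis holds whenever $H_2(\Gamma;\mathbb Q)=0$, for example when $\Gamma$ is virtually free. If $\Gamma$ is infinite, then $E$ is not modelled on $\mathbb H^2\times\mathbb H^2$, see [11, Chapter 13]. So (5) is not an instance of the proportionality principle for that geometry.

For the largest monodromy groups we obtain a necessary and sufficient condition.

**Theorem 16.** *Let $E\to B$ be an oriented surface bundle with fiber genus $h\ge2$, base genus $g\ge2$ and monodromy group $\Gamma$. Assume that $\Gamma=\mathrm{Mod}(F)$, or that $h\ge5$ and $\Gamma$ is a subgroup of finite index containing the Torelli group. Then the following are equivalent:*

(i) $\|E\|=6\chi(E)$;

(ii) $\sigma(E)=0$;

(iii) *some finite cover of $B$ bounds a handlebody over which the monodromy extends.*

*Proof.* Proposition 2 shows that (i) implies (ii). Theorems 12 and 14 show that (iii) implies (i).

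By Theorem 12, it remains to prove that $\sigma(E)=0$ implies $\rho_*[B]=0$ in $H_2(\Gamma;\mathbb Q)$. The group $H_2(\mathrm{Mod}(F);\mathbb Q)$ is zero for $h=2$ and one-dimensional for $h\ge3$; see Harer [9] and Korkmaz and Stipsicz [13]. By Meyer [16], the signature is a linear function of the class of the base in this group, and for $h\ge3$ this function is non-zero. This settles the case $\Gamma=\mathrm{Mod}(F)$.

In the second case, Putman [18] proved that $H_2(\Gamma;\mathbb Q)$ is one-dimensional. The map $H_2(\Gamma;\mathbb Q)\to H_2(\mathrm{Mod}(F);\mathbb Q)$ is onto by transfer, hence an isomorphism, and the same argument applies. □

The hypothesis on the monodromy can always be arranged by one fixed fiber sum.

**Corollary 17.** *For every $h\ge2$ there is a bundle $E_0$ with fiber genus $h$ over the surface of genus two with the following property. For every bundle $E$ with fiber genus $h$, the fiber sum $E'$ of $E$ and $E_0$ satisfies $\|E'\|=6\chi(E')$ if and only if $\sigma(E)=0$.*

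*Proof.* By Wajnryb [21], the group $\mathrm{Mod}(F)$ is generated by two elements $\phi$ and $\psi$. Let $E_0$ be the bundle defined by $H(\phi)\#H(\psi)$. Its base is null-homologous, so $\sigma(E_0)=0$. The fiber sum $E'$ has surjective monodromy and $\sigma(E')=\sigma(E)$. Apply Theorem 16. □

## 5. Final comments

The value of the constant in Theorem 14 comes from Bucher's formula (1). Our construction of cycles shows only that $\|E\|\le\|F\times B\|$, and it needs no information about the shape of efficient cycles in the product.

Bucher and Campagnolo [3] observed that the Poincaré dual of the vertical Euler class has $\ell^1$-norm between $2\chi(E)$ and $\frac13\|E\|$. For the bundles of Theorem 14 this norm is therefore exactly $2\chi(E)$.

Two questions remain. For an arbitrary monodromy group, we have shown that the vanishing of $\rho_*[B]$ in $H_2(\Gamma;\mathbb Q)$ is sufficient for equality and that the vanishing of the signature is necessary. We have not decided the cases in between, which occur when the signature does not detect all of $H_2(\Gamma;\mathbb Q)$. We have also not computed $\|E\|$ for any bundle of non-zero signature, and we do not claim that the coefficient of $|\sigma(E)|$ in (2) is optimal.
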